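# A short proof of the direct referral theorem for query incentive networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang, Yu and Zhang (2013) proved that on a supercritical Galton–Watson tree, a query can be propagated to depth $h$ by a sybil-proof direct referral mechanism of expected cost $O(h^2)$, however rare the answer is. We give a self-contained proof of about a page. It rests on one elementary inequality, the rewards are given by a formula, and the expected cost is computed exactly. In a supplement we use the same inequality to lower the cost to $O(h)$.

## 1. Introduction

### Previous results

In the query incentive networks of Kleinberg and Raghavan [5], the root of a random tree with mean offspring $b>1$ pays agents to find an answer. Each agent holds the answer with probability $1/n$. For constant success probability, fixed-payment contracts cost $O(\log n)$ when $b>2$ and $n^{\Omega(1)}$ when $b<2$ [1, 5]. The split contracts of Cebrian, Coviello, Vattani and Voulgaris [2] cost $O(\log n)$ for every $b>1$, but agents can exploit them by creating fake identities, called *sybils*.

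The main theorem of Chen, Wang, Yu and Zhang [3, Theorem 1.2] is the following. For every offspring law with $b>1$ and all sufficiently large $n$, there is a sybil-proof direct referral mechanism that searches to depth $h$ at expected cost $O(h^2)$. The implied constant depends only on the offspring law.

Their proof first establishes a four-part structure lemma for the distribution of the depth of the nearest answer. The distribution is unimodal, first grows geometrically, has a plateau of bounded width, and then decays geometrically. This lemma uses estimates imported from [1] and [2]. The rewards are then defined by a recursive maximization and bounded by two backward inductions. Finally, the cost is summed separately over three ranges of depths.

We know of no other proof and of no better bound. Later papers [6, 7] require sybil-proofness for every realization of the tree, rather than in expectation. When all payments on the winning path are at least 1, that requirement forces a payment of at least $2^{h-1}$ [6, proof of Proposition 1]. Those papers therefore do not yield the theorem.

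### What is new

Let $X$ have the offspring law, and put $\beta=\Pr[X\ge2]$. Note that $b>1$ implies $\beta>0$. Our main contribution is a short proof of the theorem of [3], in the following explicit form.

**Theorem 1.** *Let $b>1$. For every $n\ge2$ and $h\ge1$, there is a sybil-proof direct referral mechanism of depth $h$ with expected cost at most*
$$h+\frac b\beta\,h(h-1).$$

The whole proof is Section 3. One inequality, valid at every depth, replaces the structure lemma and both imported estimates. It also suggests closed-form rewards, which remove the maximization, the inductions and the division into ranges. The argument also gives the $O(nh^2)$ bound for chains [3, Theorem 1.1].

Section 4, which is not needed for Theorem 1, improves the bound.

**Theorem 2.** *For every offspring law with $b>1$ there are constants $n_0$ and $c$ such that, for all $n\ge n_0$ and $h\ge1$, some sybil-proof direct referral mechanism of depth $h$ has expected cost at most $ch$.*

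**Credit.** The direct referral format, the telescoping reward for the answer holder, and the coupling and symmetry arguments for incentives come from [3]. We reprove everything we use. Our inequality is related to an estimate of [2], quoted in [3, Section 3]. That estimate applies only while the probability of having found an answer is below the survival probability of the tree. We compare instead with the probability that an answer exists at all, and this removes the restriction.

## 2. The model

We use the model of [3].

**Network.** Each vertex of the infinite $d$-ary tree independently draws a copy of $X\in\{0,\dots,d\}$ and links to that many of its children, chosen uniformly at random. Here $b=\mathbb EX$. The root has depth 0, and the other vertices are *agents*. Each agent independently holds an answer with probability $p=1/n$. Put $q=1-p$. The *subtree* of a vertex consists of the vertex and all descendants joined to it by links.

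**Honest play.** An agent that receives the query and holds an answer reports the answer and stops. An agent without an answer passes the query to its linked children, provided its depth is less than $h$. It then relays all their reports.

**Selection.** The root considers the reported answers of least depth, provided this depth is at most $h$. It walks down to one of them, at each step choosing uniformly among the children that lead to one. Equivalently, every vertex orders its children independently and uniformly at random, and the leftmost of the shallowest answers is selected. Its holder is the *winner*.

**Payments.** A *direct referral mechanism* pays 1 to each agent on the path from the root to the winner. If the winner has depth $j$, it receives an additional bonus $a_j\ge0$. If $j\ge2$, its parent receives an additional bonus $w_j\ge0$. Nothing else is paid. The *expected cost* is the expected total payment under honest play.

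**Deviations.** Knowing its depth and whether it holds an answer, an agent may replace itself by a rooted tree of identities, whose top identity takes its place. This is a sybil attack [4]. The agent attaches its real children to one of these identities, and places its answer, if it has one, at any of them. It may also withhold the query, reports or answers. It collects the payments of all its identities.

The mechanism is *sybil-proof* if honest play is a Nash equilibrium. An agent that the query does not reach earns nothing whatever it does, so we may compare expected payoffs without conditioning on being reached.

**Notation.** Let $L\in\{1,2,\dots,\infty\}$ be the least depth of an answer in the subtree of the root. Under honest play there is a winner exactly when $L\le h$, and its depth is $L$. Write
$$\lambda_j=\Pr[L=j],\qquad F_j=\Pr[L\le j],\qquad S_j=\Pr[j\le L\le h].$$
All three are positive for $1\le j\le h$. Also write $F_\infty=\Pr[L<\infty]$.

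## 3. Proof of Theorem 1

### Step 1. One inequality

**Lemma.** *Let $y_j=p+qF_{j-1}$. For $1\le j\le h$,*
$$F_j\le b\,y_j\qquad\text{and}\qquad \lambda_j\ge\beta q\,y_jS_j .$$

*Proof.* Call a linked child of the root *good* if its subtree contains an answer of depth at most $j$. Linked children are good independently with probability $y_j$, and $L\le j$ exactly when one of them is good. Summing over the number $m$ of linked children that precede the first good one gives
$$F_j=y_jH(y_j),\qquad\text{where } H(y)=\sum_{m=0}^{d-1}\Pr[X>m]\,(1-y)^m .$$
Since $H(y_j)\le H(0)=b$, the first claim follows.

Letting $j\to\infty$ gives $F_\infty=zH(z)$, where $z=p+qF_\infty\ge y_j$. The function $u\mapsto u/(p+qu)$ is increasing, so $F_{j-1}/y_j\le F_\infty/z=H(z)$. Hence
$$\lambda_j=F_j-F_{j-1}\ \ge\ y_j\bigl(H(y_j)-H(z)\bigr)\ \ge\ y_j\,\beta\,(z-y_j).$$
The last step keeps only the term $m=1$ of a sum of nonnegative terms. Finally, $z-y_j=q(F_\infty-F_{j-1})\ge qS_j$. ∎

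Put $C=2b/\beta$. Since $q\ge\frac12$, the Lemma gives
$$F_j\,S_j\le C\lambda_j\qquad(1\le j\le h).\tag{1}$$

### Step 2. The mechanism and its cost

Define the bonuses by
$$w_j=\frac{C\,(h+1-j)}{F_j},\qquad a_j=\sum_{m=j+1}^h(1+w_m).$$
When $L\le h$, the total payment is
$$L+w_L\mathbf 1[L\ge2]+a_L=h+\sum_{m=2}^h w_m\mathbf 1[L\le m].$$
The expected cost is therefore exactly
$$hF_h+\sum_{m=2}^h w_mF_m=hF_h+C\binom h2\ \le\ h+\frac b\beta\,h(h-1).$$

### Step 3. No deviation pays

Fix an agent $v$ of depth $i\le h$, and let all other agents be honest. We compare a deviation with honest play using the same links, answers and orderings.

Whether $v$ lies on the winning path depends on its behaviour only through the least depth that it reports, and a smaller depth can only help. No deviation lowers this depth. Hence:

$(*)$ *If $v$ is on the winning path when it deviates, it is also on the winning path when it is honest.*

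**Case 1: $v$ holds an answer.** Suppose the deviation earns something. By $(*)$, honest play would make $v$ the winner and earn $1+a_i$. Let $j\ge i$ be the depth of the winner under the deviation. If $j=i$, then $v$ gains nothing. If $j>i$, then $v$ earns at most the sum of all payments at depths $i,\dots,j$. By the definition of $a_i$, this sum is
$$1+(j-i)+w_j+a_j\le1+a_i .$$

**Case 2: $v$ holds no answer.** Suppose $v$ attaches its children to an identity of depth $i+k$, where $k\ge0$. We may assume $i+k<h$, since otherwise $v$ earns nothing.

Let $A$ be the event that, under honest play, $v$ is a proper ancestor of the winner. Let $B\subseteq A$ be the event that it is the winner's parent. Both events imply that $v$ holds no answer. By symmetry among the $d^i$ vertices of depth $i$,
$$\Pr[A]=d^{-i}S_{i+1},\qquad \Pr[B]=d^{-i}\lambda_{i+1}.$$

Honest play earns $\mathbf 1_A+w_{i+1}\mathbf 1_B$. The deviation earns at most
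$$(k+1)\mathbf 1_A+w_{i+1+k}\mathbf 1_B.\tag{2}$$
Indeed, by $(*)$ it earns nothing outside $A$, and at most $k+1$ of its identities lie on the winning path. It earns a bonus only if a real child of $v$ wins. In that case $A$ holds and a linked child of $v$ has an answer, so $B$ holds.

Since $F_{i+1+k}\ge F_{i+1}$, we have $w_{i+1}-w_{i+1+k}\ge Ck/F_{i+1}$. By (1), the expected gain from the deviation is at most
$$d^{-i}\,k\left(S_{i+1}-\frac{C\lambda_{i+1}}{F_{i+1}}\right)\le0 .$$
This proves Theorem 1. ∎

**Remark (chains).** Steps 2 and 3 work for any $C$ that satisfies (1). On a chain, where $X\equiv1$, we have $\lambda_j=pq^{j-1}$ and $S_j\le q^{j-1}$. So $C=n$ works, and the expected cost is at most $h+n\binom h2$. This is Theorem 1.1 of [3].

## 4. Supplement: proof of Theorem 2

Section 3 used only the fact that sybils never increase the chance of winning. We now measure how much they decrease it.

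### Winning probabilities

Fix an agent $v$ of depth $i\le h$, and let all other agents be honest. Let $M$ be the distance from $v$ to the nearest answer in its subtree, and put $\mu_s=\Pr[M=s]$. Then $\mu_0=p$, and for $s\ge1$ we have $\mu_s=q\lambda_s$ and $\Pr[M<s]=y_s$.

For $0\le s\le h-i$, let $W_s$ be the event that $v$ is reached and would lie on the winning path if its least reported depth were $i+s$. These events shrink as $s$ grows, and they are independent of the subtree of $v$.

The event $\{M=s\}\cap W_s$ says that the honest winner has depth $i+s$ and lies in the subtree of $v$. By symmetry it has probability $d^{-i}\lambda_{i+s}$. Thus
$$d^i\Pr[W_s]=\frac{\lambda_{i+s}}{\mu_s}.\tag{3}$$

Taking $i=1$ and $h$ arbitrary in (3) shows that $\mu_{s+1}/\mu_s$ is nonincreasing in $s\ge0$. In particular, $\lambda_{j+1}/\lambda_j$ is nonincreasing in $j\ge1$, a fact proved analytically in [3].

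As $p\to0$, the identity $F_j=y_jH(y_j)$ gives $F_1\sim bp$ and $F_2\sim b(1+b)p$. Hence $\mu_1/\mu_2=\lambda_1/\lambda_2\to1/b$. Fix $\theta$ with $1/b<\theta<1$. There is then an $n_0\ge2$ such that, for all $n\ge n_0$,
$$\frac{\mu_0}{\mu_1}\le\frac{\mu_1}{\mu_2}\le\theta.\tag{4}$$

### The mechanism and its cost

For $1\le j\le h$, put
$$g_j=\sum_{s=1}^{h+1-j}\frac{\lambda_{j+s-1}}{S_s}=\sum_{m=j}^h\frac{\lambda_m}{S_{m+1-j}} .$$
These numbers have three properties.

- The ratio $g_j/\lambda_j$ is nonincreasing. This follows from the first expression, because $\lambda_{j+1}/\lambda_j$ is nonincreasing.
- The sequence $g_j$ is nonincreasing. This follows from the second expression, because $S_s$ is nonincreasing.
- Exchanging the order of summation gives $\sum_{j=1}^hg_j=\sum_{s=1}^hS_s/S_s=h$.

Let $K=4/\beta$, $\alpha=K/(1-\theta)$ and $\gamma=\alpha/(1-\theta)$. Use the nonincreasing bonuses
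$$w_j=\alpha\,\frac{g_j}{\lambda_j},\qquad a_j=\gamma\,\frac{g_j}{\lambda_j}.$$
The expected cost is at most
$$h+\sum_{j=1}^h\lambda_j(w_j+a_j)=(1+\alpha+\gamma)h .$$

### No deviation pays

An agent of depth $h$ can be paid only as a winner of depth $h$, so by $(*)$ it cannot gain. Assume $i<h$. All expectations below are multiplied by $d^i$.

**Gain in unit payments.** Suppose the deviating agent $v$ lies on the winning path and the winner has depth $i+t$. Then at most $1+t-M$ of its identities lie on the path. By $(*)$, honest play also earns the first unit. Moreover, $W_s$ holds for every $s\le t$, so
$$t-M\le\sum_{s=1}^{h-i}\mathbf 1[M<s]\,\mathbf 1_{W_s}.$$
By (3) and the Lemma, the expected gain in unit payments is at most
$$\sum_{s=1}^{h-i}\frac{y_s\,\lambda_{i+s}}{q\lambda_s}\ \le\ \frac1{\beta q^2}\sum_{s=1}^{h-i}\frac{\lambda_{i+s}}{S_s}\ \le\ Kg_{i+1}.\tag{5}$$
This bound remains valid on restricting to either of the two cases below. In each case we show that the loss in bonuses offsets it.

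**Case 1: $v$ holds an answer.** If $v$ reports the answer from its top identity, it gains nothing. Otherwise it is paid only on $W_1$, and its bonuses total at most $w_{i+1}+a_{i+1}$. By (3) and (4), its expected bonus is at most
$$\mu_0\,\frac{\lambda_{i+1}}{\mu_1}\,(w_{i+1}+a_{i+1})\le\theta(\alpha+\gamma)g_{i+1}.$$
The honest expected bonus is $\lambda_ia_i=\gamma g_i\ge\gamma g_{i+1}$. The loss is therefore at least
$$\bigl((1-\theta)\gamma-\theta\alpha\bigr)g_{i+1}=Kg_{i+1}.$$
The agent might choose between these two options after hearing from its subtree. That choice is independent of the events $W_s$. It therefore multiplies the bounds on the gain and on the loss by the same factor, the conditional probability of the second option.

**Case 2: $v$ holds no answer.** Let its children be attached to an identity of depth $i+k<h$. The bound (2) holds for any nonnegative bonuses, so $k=0$ gains nothing. If $k\ge1$, then $v$ earns a bonus only on $\{M=1\}\cap W_2$, and this bonus is at most $w_{i+2}$. Its expected bonus is at most
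$$\mu_1\,\frac{\lambda_{i+2}}{\mu_2}\,w_{i+2}\le\theta\alpha g_{i+2}\le\theta\alpha g_{i+1}.$$
The honest expected bonus is $\lambda_{i+1}w_{i+1}=\alpha g_{i+1}$. The loss is therefore at least $(1-\theta)\alpha g_{i+1}=Kg_{i+1}$.

This proves Theorem 2. ∎

**Remark (tightness).** We have $F_j\le p(b+\dots+b^j)$, so $\Pr[L\le\frac12\log_bn]\to0$ as $n\to\infty$. Any mechanism that pays at least 1 to each agent on the winning path, and succeeds with probability bounded away from 0, therefore has expected cost $\Omega(\log n)$. So Theorem 2 is optimal up to a constant factor in the standard regime of constant success probability and $h=O(\log n)$.
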